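# Spectral Difference on Triangles from a DG Perspective: Gaussian Cubature and a Second-Order Stability Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral difference (SD) method on triangles interpolates the flux in a Raviart–Thomas space, and its stability depends on the interior flux points. Points that pass a Fourier test on regular grids are known up to sixth order. It has been open whether any scheme of order three or more is stable on all unstructured meshes. We show that none is. Following the treatment of the spectral volume method by Li and Wu, we write the SD method as a discontinuous Galerkin (DG) method with a different inner product when the flux points are the nodes of a Gaussian cubature. We then prove the converse: stability on all triangulations forces this structure. On a triangle, such nodes exist only for polynomial degree $k=1$. Hence, for every $k\ge2$ and every symmetric unisolvent set of flux points, there is a shape-regular, quasi-uniform family of meshes on which the upwind scheme for constant advection has modes growing like $e^{ct/h}$. For the standard third-order scheme we give explicit examples, arbitrarily close to the criss-cross mesh.

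## 1. Introduction

High-order methods for hyperbolic conservation laws are often run on triangular meshes generated automatically for complicated geometries. A basic requirement is then stability for linear advection on whatever mesh is supplied. The upwind DG method meets this requirement at every order, because it satisfies an energy inequality on every triangulation [9].

The SD method [8, 11] uses the same discontinuous polynomials but avoids integrals. It samples the flux at *flux points*, interpolates it, and differentiates the interpolant. In one dimension, Jameson [7] proved stability at every order for Gauss flux points by using a modified norm. See also May [13] for the relation to DG. On triangles, Van den Abeele, Lacor, and Wang [19] found that the original formulation is unstable beyond second order. Balan, May, and Schöberl [1] therefore interpolated the flux in a Raviart–Thomas space, and found flux points that are numerically stable up to fourth order. Veilleux, Puigt, Deniau, and Daviller [20] reached sixth order by optimizing the points. This version has been related to flux reconstruction [18] and remains under active development [12].

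The evidence for these higher-order flux points consists of Fourier analysis on regular grids and of numerical experiments. Energy-stable flux reconstruction schemes on triangles exist at every order [3], but their construction does not produce flux points. To our knowledge, it has not been decided for any $k\ge2$ whether some choice of flux points is stable on all triangulations.

Our starting point is the work of Li and Wu [10]. They showed that the one-dimensional spectral volume method is a DG method with a different inner product when its subdivision points carry a quadrature of degree $2k-1$ and satisfy a positivity condition. We carry this idea to the SD method on triangles, and show that there it is the only way to obtain stability. The contributions are as follows.

- We derive a DG representation of the SD method when the flux points carry a cubature of degree $2k-1$ (Theorem 3.2).
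- We prove that this condition is necessary even for the absence of exponentially growing modes. Consequently, the SD method is stable on all triangulations if and only if $k=1$ (Theorem 4.1). The necessity is the main result, and we claim no novelty for the stability at $k=1$.
- We show that the standard third-order scheme is already unstable on arbitrarily small perturbations of a criss-cross mesh (Theorem 4.2).

The proof borrows two devices. Flow-aligned meshes reduce steady transport to a sequence of one-dimensional projections, as in Peterson's work on DG [15]. Invariant norms for matrix semigroups, and their existence under irreducibility, come from the theory of the joint spectral radius [5, 17].

Section 2 defines the scheme, and Section 3 gives its DG representation. Section 4 contains the stability barrier, and Section 5 concludes. Auxiliary proofs are in the appendix. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm over a period, and $\mathbb P^k$ for the polynomials of total degree at most $k$.

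## 2. The SD method on triangles

Consider
$$u_t+\beta\cdot\nabla u=0,\qquad \mathbf x=(x,y)\in\mathbb R^2, \tag{2.1}$$
with constant $\beta$, periodic data, and a conforming periodic triangulation. Fix $k\ge1$, and let $\mathbb V^k$ be the periodic, piecewise $\mathbb P^k$ functions.

### 2.1. Flux points

The flux space on a triangle $K$ is $RT^k=[\mathbb P^k]^2+\mathbf x\,\mathbb P^k$. The interior flux points $\mathbf x_1,\dots,\mathbf x_n$, with $n=k(k+1)/2$, are affine images of fixed reference points. We always make the following assumption.

**Assumption 2.1.** The flux points lie in the interior of $K$, and their set is invariant under the affine symmetries of $K$. No nonzero element of $\mathbb P^{k-1}$ vanishes at all of them.

Symmetry makes the scheme independent of the vertex numbering. The last condition is needed for the scheme to be defined.

**Proposition 2.2.** For $n$ interior points, the last condition holds if and only if a field in $RT^k$ is uniquely determined by its normal components on $\partial K$ and its values at these points.

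The proof is in Section 6.1.

### 2.2. Semi-discrete SD formulation

Let $\hat u_h$ denote the upwind trace. The SD method seeks $u_h(\cdot,t)\in\mathbb V^k$ such that, on each triangle $K$,
$$\partial_tu_h+\nabla\cdot F=0,\qquad F\in RT^k,\qquad F(\mathbf x_j)=\beta u_h(\mathbf x_j),\qquad F\cdot\mathbf n=(\beta\cdot\mathbf n)\hat u_h\ \text{ on }\partial K. \tag{2.2}$$
In practice, the first and last equations are imposed at solution points and edge points. Both are identities between polynomials of degree $k$, so the positions of those points are irrelevant for (2.1). By the Piola transformation, (2.2) is invariant under affine changes of variables applied to the mesh and to $\beta$.

## 3. A DG view of the SD method

### 3.1. Preliminaries

The field $\varphi=F-\beta u_h\in RT^k$ vanishes at the flux points. Testing (2.2) with $w\in\mathbb V^k$ gives
$$(\partial_tu_h,w)=\mathcal H(u_h,w)+\sum_K\int_K\varphi\cdot\nabla w, \tag{3.1}$$
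where
$$\mathcal H(u,w)=\sum_K\Big(\int_Ku\,\beta\cdot\nabla w-\int_{\partial K}(\beta\cdot\mathbf n)\hat uw\Big)$$
is the upwind DG form. It satisfies $\mathcal H(u,u)\le0$.

Let $I_K$ be interpolation onto $\mathbb P^{k-1}$ at the flux points, and let $\mathcal E_K(f)=\int_K(f-I_Kf)$ be the associated cubature error. The *degree* $q$ is the largest integer such that $\mathcal E_K=0$ on $\mathbb P^q$.

Write $\varphi=\mathbf xp+\varphi_0$, with $p$ homogeneous of degree $k$ and $\varphi_0\in[\mathbb P^k]^2$. By (2.2), $(k+2)p$ is the part of degree $k$ of $-\partial_tu_h$. Since $I_K(\varphi\cdot\nabla w)=0$, Euler's identity for homogeneous polynomials yields
$$\int_K\varphi\cdot\nabla w=-\frac{j}{k+2}\,\mathcal E_K(w\,\partial_tu_h)\qquad\text{for } w\in\mathbb P^j,\quad k+j\le q+1. \tag{3.2}$$

### 3.2. DG representation

Let $\mathbb I^k$ be the space of polynomials in $\mathbb P^k$ that vanish at the flux points. Every homogeneous polynomial of degree $k$ is the leading part of exactly one element of $\mathbb I^k$.

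**Condition 3.1 (Gaussian condition).** $\mathbb I^k$ is orthogonal to $\mathbb P^{k-1}$ in $L^2(K)$.

By division, each $f\in\mathbb P^{2k-1}$ equals $I_Kf$ plus a sum of products of elements of $\mathbb I^k$ and $\mathbb P^{k-1}$. Condition 3.1 is therefore equivalent to $q\ge2k-1$. This is the classical characterization of Gaussian cubature [4].

**Theorem 3.2 (DG representation of the SD method).** Under Condition 3.1,
$$(u,w)_*=(u,w)+\frac{k}{k+2}\sum_K\mathcal E_K(uw)$$
is an inner product on $\mathbb V^k$ with $\|u\|^2\le\|u\|_*^2\le2\|u\|^2$. The SD solution satisfies
$$(\partial_tu_h,w)_*=\mathcal H(u_h,w)\qquad\forall w\in\mathbb V^k.$$
In particular, $\|u_h(t)\|_*$ is nonincreasing.

*Proof.* Insert (3.2), with $j=k$, into (3.1). For $u\in\mathbb P^k$, the splitting $u=I_Ku+(u-I_Ku)$ is orthogonal. It gives $\mathcal E_K(u^2)=\|u-I_Ku\|_{L^2(K)}^2$, and the norm bounds follow. ∎

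In one dimension, the Gauss points provide this structure at every order. The triangle is different.

**Proposition 3.3.** Condition 3.1 holds if and only if $k=1$.

The nonexistence of Gaussian cubature on the triangle is known [2]. A short proof is included in Section 6.2.

## 4. The stability barrier

### 4.1. Main results

**Theorem 4.1 (Stability on all triangulations).** Under Assumption 2.1, the following are equivalent.

- (a) For every periodic triangulation and every $\beta$, the scheme (2.2) has no eigenvalue with positive real part.
- (b) $\|u_h(t)\|\le C\|u_h(0)\|$ for $t\ge0$, with $C$ independent of the mesh and of $\beta$.
- (c) Condition 3.1 holds.
- (d) $k=1$.

*Remark.* Let $k\ge2$, and take a mesh with an eigenvalue $\lambda$ such that $\operatorname{Re}\lambda>0$. Shrinking the mesh by an integer factor $N$ gives the eigenvalue $N\lambda$ on the same periodic domain. Thus solutions grow like $e^{ct/h}$ on a shape-regular, quasi-uniform family. The matrix of (2.2) depends continuously on $\beta$ and on the vertices, so the instability survives small perturbations of both.

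The proof of Theorem 4.1 is not constructive and gives no bound on the angles of the mesh. For the customary third-order points we obtain an explicit example.

**Theorem 4.2 (An explicit unstable mesh).** Let $k=2$, with flux points at the permutations of the barycentric coordinates $(\frac23,\frac16,\frac16)$. Cut each square of the unit grid into four triangles meeting at the point with local coordinates $(\frac12,a)$. For all but finitely many $a\in(0,1)$, and for $\beta=(1,\varepsilon)$ with $\varepsilon>0$ sufficiently small, the scheme has an eigenvalue with positive real part on some periodic array of these squares.

### 4.2. Proof of Theorem 4.1

Section 3 gives (d) ⇔ (c) ⇒ (b), and (b) ⇒ (a) is clear. It remains to show that (a) implies (c) when $k\ge2$. Throughout this subsection we assume (a) and $k\ge2$, take $\beta=(1,0)$, and consider solutions $e^{\lambda t}u(x,y)$. The proof has four steps.

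1. Describe how a single triangle maps inflow traces to outflow traces.
2. Assemble triangles into a family of maps whose spectral radii are at most one.
3. Construct a norm that none of these maps increases.
4. Use this norm to show that steady transport conserves all moments up to degree $k$.

#### 4.2.1. Transfer through one triangle

For given inflow traces, (2.2) is a square linear system for $u|_K$. We call it *regular* if it is uniquely solvable. Traces on nonhorizontal edges are regarded as polynomials in $y$, rescaled to $[0,1]$. Shearing in the $x$ direction and rescaling $y$ do not change the system, and stretching $x$ rescales $\lambda$. There are three kinds of triangles.

- A triangle with a horizontal edge of length $\ell$ at the top ($+$) or bottom ($-$) has one inflow and one outflow edge. Its transfer matrix on $\mathbb P^k[0,1]$ is denoted by $R_\pm(\lambda\ell)$.
- The *merging* triangle of ratio $a\in(0,1)$ has vertices $(1,0),(1,1),(0,a)$. At $\lambda=0$ it maps traces $g_1,g_2$ over $[0,a]$ and $[a,1]$ to a trace $\Pi_a(g_1,g_2)$ over $[0,1]$.
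- The *splitting* triangle of ratio $a$ has vertices $(0,0),(0,1),(1,a)$.

**Lemma 4.3.**

(i) The matrices $R_\pm(z)$ are rational in $z$, regular at $z=0$, and $O(1/z)$ at infinity. With $w_+=y$ and $w_-=1-y$,
$$R_\pm(z)g=\sum_{r=0}^{k-j}\frac{(-zw_\pm)^r}{r!}\,g+O(z^{k-j+1}),\qquad g\in\mathbb P^j,\quad j\le k. \tag{4.1}$$

(ii) For all but finitely many $a$, called *regular ratios*, both the merging and the splitting triangle are regular at $\lambda=0$. Splitting then restricts the inflow polynomial to the two subintervals. Merging conserves the integral, and returns $g$ when $g_1,g_2$ are restrictions of one polynomial $g$.

(iii) As $a\to0$, we have $\Pi_a(g_1,g_2)\to g_2$, and the linear maps $a^{-1}\Pi_a(\cdot,0)$ converge. The polynomial $\kappa=\lim a^{-1}\Pi_a(1,0)$ has integral one.

*Proof.* (i) Take $\lambda=0$ and zero inflow data. Then $F=(\psi_y,-\psi_x)$ with $\psi\in\mathbb P^{k+1}$, and we may take $\psi=0$ on the horizontal and inflow edges. Let $b_{\rm hor},b_{\rm in},b_{\rm out}$ be the barycentric coordinates vanishing on the three edges. Thus $\psi=b_{\rm hor}b_{\rm in}p$ with $p\in\mathbb P^{k-1}$.

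Since $\psi_x(\mathbf x_j)=0$, the polynomial $(b_{\rm in}p)_x\in\mathbb P^{k-1}$ vanishes at the flux points, and hence identically. So $p=0$ and $F=0$. It follows that $u$ vanishes at the flux points and on the outflow edge. Then $u/b_{\rm out}\in\mathbb P^{k-1}$ vanishes at the flux points, so $u=0$. This proves regularity at $0$.

The system has the form $(\lambda I+\text{constant matrix})u=\text{data}$, which gives rationality and decay. If the inflow edge is $x=X(y)$, the polynomial
$$g(y)\sum_{r\le k-j}\frac{(-\lambda(x-X(y)))^r}{r!}$$
has degree at most $k$, matches the data, and has residual $O(\lambda^{k-j+1})$. This proves (4.1).

(ii) and (iii). The area of each triangle is independent of $a$. On the reference triangle the velocity, and hence the system matrix, is therefore affine in $a\in[0,1]$. The matrix is invertible at $a=0$ by (i), so its determinant has finitely many zeros. Every $u=g(y)$ is an exact steady solution, and integration of $\nabla\cdot F=0$ gives conservation. Finally, $g_1$ enters the system with the factor $a$, which gives (iii). ∎

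**Lemma 4.4.** If $\Pi_a$ conserves $\int_0^1g\,y^m\,dy$ for all $m\le k$ and infinitely many regular ratios $a$, then Condition 3.1 holds.

*Proof.* Let $p\in\mathbb I^k$ on the merging triangle, and choose $\psi\in\mathbb P^{k+1}$ with $\psi_x=p$. Let $\psi_{\rm in}(y)$ and $\psi_{\rm out}(y)$ be its traces. By Assumption 2.1, there is $u\in\mathbb P^k$ with $u(\mathbf x_j)=\psi_y(\mathbf x_j)$ and $u=\psi_{\rm out}'$ on the outflow edge. Then $u$ and $F=(\psi_y,-\psi_x)$ solve the steady problem with inflow data $\psi_{\rm in}'$. Hence, for $1\le m\le k$,
$$0=\int_0^1(\psi_{\rm out}'-\psi_{\rm in}')\,y^m\,dy=-m\int_Kp\,y^{m-1}.$$
In barycentric coordinates, $y=b_2+ab_3$. Comparing powers of $a$ shows that $p$ is orthogonal to every monomial in $b_2,b_3$ of degree less than $k$. ∎

#### 4.2.2. Admissible maps

From now on, partitions of $[0,1]$ and all subintervals have rational endpoints. Let $X_P$ be the complex piecewise polynomials of degree at most $k$ on the partition $P$. The trivial partition is denoted by $o$.

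A *slab* is a triangulation of $[0,L]\times[0,1]$, inducing partitions $P$ and $P'$ on its left and right sides. Its triangles can be solved successively along the flow [9]. This gives a rational transfer matrix $R(\lambda):X_P\to X_{P'}$ that vanishes at infinity.

Let $\mathcal S(P,P')$ be the closure of the set of matrices $e^{iL}R(i)$, over all slabs whose triangles are regular at $\lambda=i$. Its elements are called *admissible*. Concatenation of slabs shows that compositions of admissible maps are admissible.

**Proposition 4.5.** Every element of $\mathcal S(P,P)$ has spectral radius at most one.

*Proof.* Fix a slab from $P$ to $P$. Let $U$ be the open right half-plane without the finitely many points at which some triangle is singular.

Suppose $\det(\zeta I-R(\lambda))=0$ for some $\lambda\in U$ and some root of unity $\zeta$. Repeating the slab gives a nonzero solution that is periodic in $x$. Add the mirror image of the mesh on $1\le y\le2$, and put $u=0$ there. Horizontal edges carry no flux, so $\lambda$ is an eigenvalue on a periodic triangulation. This contradicts (a).

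Roots of unity are dense on the unit circle, and $R(\infty)=0$. By Hurwitz's theorem, $\det(\zeta I-R(\cdot))$ therefore has no zero in $U$ whenever $|\zeta|=1$. Since $U$ is connected, the spectral radius of $R$ is less than one on $U$. Pass to $\lambda=i$, and then to the closure. ∎

**Proposition 4.6.** The following maps are admissible.

1. *Remeshing:* the identity, the splitting of a cell, and the merging of two adjacent cells.
2. *Shearing:* $e^{i\ell}R_+(i\ell)\,S\,R_-(i\ell)$, for $S\in\mathcal S(o,o)$ and small $\ell>0$.
3. *Stacking:* the map on $X_P$ that acts on successive cells alternately by $S\in\mathcal S(o,o)$ and by its mirror image, starting with either.
4. *Cut-off:* multiplication by the indicator function of a union of cells.

*Proof.* (1) Use a slab of length $L\to0$, and cut the rectangles over the unaffected cells by a diagonal. To merge, join the extra vertex on the left side of the affected rectangle to the two right corners. To split, do the reverse. Lemma 4.3 gives the claim for regular ratios.

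If $a$ is not regular, choose a rational $s\in(a,1)$ such that $s$, $a/s$ and $(s-a)/(1-a)$ are regular. To split at $a$, insert $s$, insert $a$, and remove $s$. To merge at $a$, insert $s$, remove $a$, and remove $s$. We take this composition as the definition of $\Pi_a$ for such $a$.

(2) Apply the shear $(x,y)\mapsto(x+\ell(1-y),y)$ to a slab, and complete it to a rectangle with one triangle at each end.

(3) Stack rescaled copies of a slab, reflecting every other copy so that the vertices match. In both (2) and (3), pass to the closure.

(4) Put $M=-R_+'(0)-R_-'(0)-I$. A row of $N$ equal rectangles of total length $L$ has the normalized transfer matrix
$$e^{iL}\big(R_+(iL/N)R_-(iL/N)\big)^N\longrightarrow e^{-iLM}\qquad(N\to\infty). \tag{4.2}$$
By (4.1), $M$ vanishes on $\mathbb P^{k-1}$. Thus $Mg=\tau(g)\pi$, where $\tau(g)$ is the coefficient of $y^k$ and $\pi$ is a real polynomial.

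We claim that $\pi=0$ or $\tau(\pi)\ne0$. Otherwise $e^{-iLM}=I-iLM$. By (2) and Proposition 4.5, the trace of
$$(I-iLM)\,R_+(i\ell)\,(I-iLM)\,R_-(i\ell)$$
is bounded for $L\ge0$. Its coefficient of $L^2$ is $-\tau(R_+(i\ell)\pi)\,\tau(R_-(i\ell)\pi)$. This is nonzero for small $\ell$, by (4.1) with $j=\deg\pi$, which is a contradiction. Since $M^2=\tau(\pi)M$, the claim gives $e^{-iLM}=I$ for arbitrarily large $L$.

Fix such an $L$. Split off a thin cell of relative height $a$ at the bottom of each cell of $P$. Over the remaining part of a cell, place $N$ rectangles if the cell is to be kept, and one rectangle if it is to be cut off. Triangulate each thin strip using only the vertices on its two boundary lines. Its transfer matrix is a product of matrices $R_\pm(iL)$ and $R_\pm(iL/N)$, so it is independent of $a$. Finally, merge the thin cells back.

Let $a\to0$, using Lemma 4.3(iii), and then let $N\to\infty$. The limit is the identity on the kept cells and $e^{iL}R_+(iL)R_-(iL)$ on the others. Now let $L\to\infty$. ∎

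#### 4.2.3. An invariant norm

**Proposition 4.7.** The set $\mathcal S(o,o)$ is bounded, and it spans all linear maps on $\mathbb P^k[0,1]$.

*Proof.* Its span $\mathcal A$ is an algebra containing $I$. If $B$ and $C$ are invertible and $B\mathcal AC\subset\mathcal A$, then $(BC)^{-1}\in\mathcal A$, and hence $C^{-1}\mathcal AC\subset\mathcal A$. By shearing, this applies to $C=R_-(i\ell)$ for small $\ell$.

It also applies to $C_av(y)=v(a+(1-a)y)$ for small $a$. Indeed, split at $a$, stack, cut off the lower cell, and merge. This realizes $BSC_a$ with $B=\Pi_a(0,\cdot)$, which is close to $I$. By reflection, it applies to $C_a'v(y)=v((1-a)y)$ as well.

Write $v\otimes f$ for the map $g\mapsto f(g)v$, and $\delta_a$ for evaluation at $a$. Split at $a$, cut off the upper cell, merge, divide by $a$, and let $a\to0$. This gives $\kappa\otimes\delta_0\in\mathcal A$. Conjugation gives $\kappa_a\otimes\delta_a\in\mathcal A$, where $\kappa_a=C_a^{-1}\kappa\ne0$.

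Choose distinct small $a_0,\dots,a_k$, and then a small $a$ with $\kappa_{a_j}(a)\ne0$ for all $j$. Taking products shows that $\kappa_a\otimes\delta_{a_j}\in\mathcal A$ for all $j$. Hence
$$Z=\{v:\ v\otimes f\in\mathcal A\text{ for every linear functional }f\}$$
is a nonzero subspace. It is invariant under each of the maps $C$ above.

Differentiating at $a=0$ shows that $v\in Z$ implies $(1-y)v'\in Z$ and $yv'\in Z$. Thus $v'\in Z$, and so $1\in Z$. Differentiating at $\ell=0$ and using (4.1) shows that $(1-y)v\in Z$ whenever $v\in Z$ has degree less than $k$. Therefore $Z=\mathbb P^k$, and $\mathcal A$ contains all linear maps.

By Proposition 4.5, $|\operatorname{tr}(SS')|\le k+1$ for $S,S'\in\mathcal S(o,o)$. Since the $S'$ span all linear maps, the $S$ are bounded. ∎

For $u\in X_P$, define
$$\mathcal N(u)=\sup\{\|Su\|_{L^1}:\ S\in\mathcal S(P,o)\}.$$
This value does not depend on $P$, because refining and merging back returns $u$.

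**Proposition 4.8.** $\mathcal N$ is a finite norm with the following properties.

(i) $\mathcal N(Su)\le\mathcal N(u)$ for admissible $S$. Also, $\mathcal N(\mu u)\le\mathcal N(u)$ for step functions $0\le\mu\le1$.

(ii) If $u$ is real and supported in a finite union $A$ of intervals, then
$$\tfrac12\|u\|_{L^1}\le\mathcal N(u)\le C\|u\|_\infty\,\mathcal N(\mathbf 1_A),$$
with $C$ independent of $u$, $A$ and the partition.

*Proof.* Part (i) follows from the definition, since $\mu$ is a convex combination of indicator functions. Cutting off and then merging all cells gives $\mathcal N(u)\ge|\int_Bu|$ for every finite union $B$ of intervals. This proves the lower bound.

Proposition 4.7 gives $\mathcal N(1)<\infty$. It also gives fixed representations $y^j=\sum_rc_{jr}S_r1$, with $S_r\in\mathcal S(o,o)$. Expand $u$ in powers of the local coordinate on each cell, reflected on alternate cells. The coefficients form step functions $\mu_j$ supported in $A$, with $\|\mu_j\|_\infty\le C\|u\|_\infty$. Then $u=\sum_{j,r}c_{jr}\widetilde S_r\mu_j$, where $\widetilde S_r$ is the stacked map. The upper bound follows from (i). ∎

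#### 4.2.4. Conservation of moments

Enumerate the rationals in $(0,1)$. For a piecewise polynomial $u$ whose breakpoints are among the first $N$ of them, remove these points in reverse order by merging. The result $Tu\in\mathbb P^k$ does not depend on $N$. Proposition 4.8 shows that $T$ is bounded in the maximum norm.

Let $T_J$ be the rescaled copy of $T$ on an interval $J$, acting as the identity outside $J$. A *remap* is a finite composition of maps $T_J$ and of maps that apply $T_{J_1}$ and $T_{J_2}$ on adjacent intervals and then merge them. Remaps are bounded in the maximum norm, do not increase $\mathcal N$, and fix $\mathbb P^k$. Their rescaled copies are again remaps.

We extend $\mathcal N$ and all remaps by continuity to the uniform closure $\mathcal W$ of the real piecewise polynomials. This space contains $C[0,1]$. Proposition 4.8 extends as well, now for all $\mu\in\mathcal W$ with $0\le\mu\le1$. Put $I=[\frac14,\frac34]$.

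**Lemma 4.9.** Every point of $I$ has interval neighborhoods $J$ with $\mathcal N(\mathbf 1_J)$ arbitrarily small.

*Proof.* We first show, by Korovkin's argument, that $T$ does not preserve nonnegativity. For $y_0>\frac12$,
$$0\le\mathbf 1_{[0,1/2]}\le\frac{(y-y_0)^2}{(y_0-\frac12)^2},$$
and $T$ fixes the right side because $k\ge2$. Positivity would force the polynomial $T\mathbf 1_{[0,1/2]}$ to vanish on $(\frac12,1)$, and hence identically. This contradicts conservation.

Since $T1=1$, there is therefore $f\in\mathcal W$ with $0\le f\le1$ and $Tf\ge\theta>1$ on some interval. If $J'$ is the corresponding subinterval of $J$, then Proposition 4.8(i) gives $\theta\,\mathcal N(\mathbf 1_{J'})\le\mathcal N(\mathbf 1_J)$.

After $r$ iterations we obtain a subinterval whose indicator has norm at most $\theta^{-r}\mathcal N(1)$. Start from an interval of length $\frac14$, placed so that this subinterval contains the given point in its interior. ∎

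Let $w$ be a linear functional on $\mathcal W$ with $|w|\le C\mathcal N$. On continuous functions it is given by a finite measure. By Proposition 4.8(ii) and Lemma 4.9, this measure has no atoms in $I$, and a jump in $I$ can be smoothed at arbitrarily small cost in $\mathcal N$. The measure therefore represents $w$ on all elements of $\mathcal W$ supported in $I$.

**Proposition 4.10.** Every merge $\Pi_a$ with rational $a$ conserves all moments of degree at most $k$.

*Proof.* Suppose that the smallest degree $m$ of a moment not conserved by some such merge satisfies $m\le k$. Then $m\ge1$, and all remaps conserve the moments of degree less than $m$. Put $Y=y^{k+1}$. For a remap $S$, define
$$\eta_S=SY-Y,\qquad D(S)=\int_0^1\eta_S\,y^m\,dy.$$
Extend $\eta_S$ by zero outside $[0,1]$. Since $S$ fixes $\mathbb P^k$, its copy $S_{c,\delta}$ on $[c,c+\delta]$ satisfies
$$S_{c,\delta}Y-Y=\delta^{k+1}\eta_S\big((y-c)/\delta\big). \tag{4.3}$$

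*Step 1: some remap has $D(S)\ne0$.* Choose a remap $G$ on $[\frac38,\frac58]$ that does not conserve the $m$th moment. The functional $\rho(v)=\int(Gv-v)y^m$ satisfies $|\rho|\le4\mathcal N$. It is thus a nonzero measure without atoms, supported in that interval.

Fix a rational $\delta<\frac18$. Since $\eta_T\ne0$, the continuous function
$$c\mapsto\int\eta_T\big((y-c)/\delta\big)\,d\rho(y)$$
is not identically zero, because its Fourier transform is a product of two nonzero entire functions. Choose a rational $c$ at which it is nonzero, and let $J=[c,c+\delta]\subset I$. By (4.3),
$$D(GT_J)-D(G)-D(T_J)=\delta^{k+1}\int\eta_T\big((y-c)/\delta\big)\,d\rho\ne0.$$
So one of these three remaps, say $S$, has $D=D(S)\ne0$.

*Step 2: a contradiction.* Let $V_0=((y-\frac14)(\frac34-y))^m$, and put
$$u=(-1)^mV_0^{(m)}\mathbf 1_I,\qquad u_\varepsilon=u+\varepsilon Y\mathbf 1_I,\qquad\text{where }\varepsilon D>0.$$
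On $I$, the function $u$ is a nonzero polynomial of degree $m\le k$. By the Hahn–Banach theorem, there is a linear functional $w$ with $|w|\le\mathcal N$ and $w(u_\varepsilon)=\mathcal N(u_\varepsilon)$.

For $[c,c+\delta]\subset I$ we have $w(S_{c,\delta}u_\varepsilon)\le\mathcal N(u_\varepsilon)$. By (4.3), this means
$$\varepsilon\int\eta_S\big((y-c)/\delta\big)\,dw(y)\le0.$$
By continuity, the inequality holds for real $c$ as well.

Let $V\ge0$ be smooth, with compact support in the interior of $I$. Multiply the inequality by $\delta^{-m-1}V(c)$ and integrate in $c$. The moments of $\eta_S$ below degree $m$ vanish, so
$$\delta^{-m}\int V(y-\delta s)\,\eta_S(s)\,ds\longrightarrow\frac{(-1)^mD}{m!}\,V^{(m)}(y)$$
uniformly as $\delta\to0$. Hence $(-1)^m\int V^{(m)}dw\le0$.

Take for $V$ smooth cut-offs of $V_0$ near the endpoints of $I$. Their $m$th derivatives remain bounded, because $V_0$ vanishes to order $m$ there. Since $w$ has no atoms, we obtain $w(u)\le0$. Consequently,
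$$\mathcal N(u_\varepsilon)=w(u)+\varepsilon\,w(Y\mathbf 1_I)\le|\varepsilon|\,\mathcal N(Y\mathbf 1_I).$$
Letting $\varepsilon\to0$ gives $\mathcal N(u)=0$, contrary to Proposition 4.8. ∎

Proposition 4.10 and Lemma 4.4 yield Condition 3.1. This completes the proof of Theorem 4.1. ∎

### 4.3. Proof of Theorem 4.2

The next result applies to any periodic mesh. Let $\Omega$ be its period cell, and define
$$\overline{\mathcal E}(\xi)=|\Omega|^{-1}\sum_{K\subset\Omega}\mathcal E_K\big((\xi\cdot\mathbf x)^{q+1}\big).$$

**Proposition 4.11 (Long waves).** Suppose that $q\ge k$ and that the only $\Omega$-periodic steady states are constants. Put $j=q+1-k$. For small $\xi$, there is a Bloch mode with wave vector $\xi$ and eigenvalue
$$\lambda(\xi)=-i\beta\cdot\xi+\frac{(-1)^j\,i^{q+2}}{(k+2)\,k!\,(j-1)!}\,(\beta\cdot\xi)\,\overline{\mathcal E}(\xi)+O(|\xi|^{q+3}).$$
If $q$ is even and $\overline{\mathcal E}(\beta^\perp)\ne0$, the scheme has an eigenvalue with positive real part on some multiple of the period cell.

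*Proof.* At $\xi=0$, the zero eigenvalue is algebraically simple, because the scheme conserves the mean. Let $v$ consist of the Taylor polynomials of degree $k$ of $e^{i\xi\cdot\mathbf x}$ at the centroids. It is an approximate eigenvector for $-i\beta\cdot\xi$, with residual $O(|\xi|^{k+1})$. There is therefore an exact eigenpair with
$$u=v+O(|\xi|^{k+1}),\qquad\lambda=-i\beta\cdot\xi+O(|\xi|^{k+1}).$$
The jumps of $u$, and hence $\varphi$, are $O(|\xi|^{k+1})$.

Testing (2.2) with $w=e^{-i\xi\cdot\mathbf x}$ gives
$$(\lambda+i\beta\cdot\xi)\int_\Omega uw=\sum_K\int_K\varphi\cdot\nabla w.$$
Replace $w$ on the right by its Taylor polynomial of degree $j$ on each triangle. The error is $O(|\xi|^{q+3})$. Now apply (3.2), with $\partial_tu_h=\lambda u$. Only the leading parts $(i\xi\cdot\mathbf x)^k/k!$ and $(-i\xi\cdot\mathbf x)^j/j!$ contribute to the main term, and the expansion follows.

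For even $q$, the second term is real. It changes sign across the direction $\beta^\perp$ when $\overline{\mathcal E}(\beta^\perp)\ne0$. Hence $\operatorname{Re}\lambda>0$ on an open set of wave vectors, and this set contains vectors commensurate with the periods. ∎

For even $q$, the contributions of two triangles related by a point reflection cancel in $\overline{\mathcal E}$. A Fourier test on a grid of bisected parallelograms therefore cannot detect this term.

The points of Theorem 4.2 form the classical rule of degree two, and $q=2$ by Proposition 3.3. By symmetry and translation invariance,
$$\mathcal E_K(y^3)=c\,|K|\prod_{r=1}^3(y_r-\bar y),$$
where $y_r$ are the vertex heights and $\bar y$ is their mean. Here $c\ne0$, because $q=2$ and cubes of linear forms span the homogeneous cubics. Summing over the four triangles of a square gives
$$\overline{\mathcal E}\big((0,1)\big)=\frac c{27}\Big(a^4-(1-a)^4+\tfrac12(1+a)(2-a)(1-2a)\Big)=\frac{5c}{54}\,a(1-a)(1-2a).$$
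Thus $\overline{\mathcal E}(\beta^\perp)\ne0$ for $a\ne\frac12$ and small $\varepsilon$. The hypothesis on steady states is verified in Section 6.3. Proposition 4.11 then proves Theorem 4.2. ∎

## 5. Conclusions

The SD method on triangles is stable on all meshes exactly when its flux points are Gaussian nodes, in which case it is a DG method with a modified inner product. This happens only at second order. No optimization of symmetric flux points can therefore give a higher-order scheme that is stable on every triangulation. For the standard third-order points, instability occurs already on nearly regular meshes.

The result concerns the upwind flux and does not contradict Fourier stability on particular grids. It leaves open whether some flux points are stable under a prescribed minimum angle condition, and whether the same barrier holds on tetrahedra.

## 6. Appendix

### 6.1. Proof of Proposition 2.2

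Let $\mathbf v_r$ be the vertices of $K$, with barycentric coordinates $b_r$. The fields
$$b_1(\mathbf x-\mathbf v_1)p_1+b_2(\mathbf x-\mathbf v_2)p_2,\qquad p_1,p_2\in\mathbb P^{k-1},$$
lie in $RT^k$ and have zero normal trace. At an interior point, the vectors $b_1(\mathbf x-\mathbf v_1)$ and $b_2(\mathbf x-\mathbf v_2)$ are linearly independent. These fields therefore form a space of dimension $k(k+1)$, which is the dimension of the whole subspace with zero normal trace [16]. Such a field vanishes at $\mathbf x_j$ exactly when $p_1$ and $p_2$ do. ∎

### 6.2. Proof of Proposition 3.3

For $k=1$, the flux point is the centroid, and its rule is exact on $\mathbb P^1$.

Let $k\ge2$, and suppose that Condition 3.1 holds. By dimension, $\mathbb I^k$ is the orthogonal complement of $\mathbb P^{k-1}$ in $\mathbb P^k$. Put $s=b_1+b_2$ and $r=(b_1-b_2)/s$. The area element is proportional to $s\,ds\,dr$. The space $\mathbb P^{k-1}$ is spanned by $L_i(r)s^j$ with $i\le j\le k-1$, where $L_i$ are the Legendre polynomials.

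Let $p$ and $g$ be the monic orthogonal polynomials on $[0,1]$ of degrees $k$ and $k-1$, for the weights $s$ and $s^3$, respectively. Then $p(s)$ and $(b_1-b_2)g(s)$ are orthogonal to $\mathbb P^{k-1}$, so both vanish at all flux points. In particular, the points lie on the $k$ lines on which $p(s)=0$.

Any two of these lines contain at least three flux points. Otherwise, a linear function vanishing at those points, multiplied by the equations of the other $k-2$ lines, would violate Assumption 2.1. Hence at least $k-1$ of the lines contain two or more points, and so contain a point with $b_1\ne b_2$. It follows that $p=(s-c)g$ with $c\in(0,1)$.

Set $m_j=\int_0^1s^jg\,ds$. The orthogonality of $p$ gives $m_{j+1}=cm_j$ for $1\le j\le k$. The orthogonality of $g$ gives $m_3=0$. Thus $m_1=\dots=m_{k+1}=0$, and so $\int_0^1sg^2\,ds=0$. This is impossible. ∎

### 6.3. Steady states in Theorem 4.2

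The polynomial $\kappa$ of Lemma 4.3 is the outflow trace in the triangle $(0,0),(1,0),(1,1)$, for unit flux through the horizontal edge and zero inflow trace. The polynomial $p(y)=9(y-\frac16)(y-\frac23)$ vanishes at the flux points and has $p(0)=1$. As in Lemma 4.4, the stream function $\psi=(y-x)p(y)$ solves this problem. Hence $\kappa=-((1-y)p)'$ has degree two.

Put $\kappa^*=a^{-1}\Pi_a(\kappa,0)$. It is rational in $a$, and it tends to $\kappa$ as $a\to1$, by the mirror image of Lemma 4.3(iii). Thus, for all but finitely many $a$, the ratio $a$ is regular and $\deg\kappa^*=2$. Fix such an $a$.

For small $\varepsilon>0$, the four triangles of a square are regular at $\lambda=0$. A periodic steady state is therefore determined by its inflow traces $g(y)$ on the left and $f(x)$ at the bottom. Subtract a constant so that $g$ has mean zero.

The outflow trace at the top is $g(1)+O(\varepsilon)(\|g\|+\|f\|)$. By periodicity, $f=g(1)+O(\varepsilon)\|g\|$. Now subtract the exact steady solution $g(y-\varepsilon x)$. The difference has zero data on the left, and data $g(1)-g(0)+O(\varepsilon)\|g\|$ at the bottom. After passing through the bottom and right triangles, it has the right trace
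$$\varepsilon\,(g(1)-g(0))\,\kappa^*+O(\varepsilon^2)\|g\|.$$
By periodicity, this trace equals $g(y)-g(y-\varepsilon)$. Hence
$$g'-(g(1)-g(0))\,\kappa^*=O(\varepsilon)\|g\|.$$
Since $\deg g'\le1<\deg\kappa^*$, the left side is an injective linear function of $g$ on the quadratics of mean zero. For small $\varepsilon$ we conclude that $g=0$, and then $f=0$. ∎
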